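# Planar product structure in linear time, with five tokens

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every $n$-vertex planar graph is a subgraph of $H\boxtimes P$, where $H$ has treewidth at most $6$ and $P$ is a path, and that $H$, $P$ and the embedding can be computed in $O(n)$ time. We cut the graph open along a spanning tree and repeatedly split the resulting polygon at the centroid of five tokens. The proof uses neither Sperner's lemma nor a data structure for ancestor queries.

## 1. Introduction

Graphs are finite and simple. The *strong product* $H\boxtimes P$ has vertex set $V(H)\times V(P)$. Two distinct pairs are adjacent if in each coordinate they are equal or adjacent.

**Theorem 1.** *Given an $n$-vertex planar graph $G$, one can compute in deterministic $O(n)$ time a graph $H$, a tree decomposition of $H$ of width at most $6$, a path $P$, and an injection $\varphi:V(G)\to V(H\boxtimes P)$ that maps edges to edges.*

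### Previous results

Building on Pilipczuk and Siebertz [7], Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [4] proved this with width $8$ and time $O(n^2)$. Their proof colours the interior of a cycle according to where tree paths first reach the cycle. It then finds a trichromatic triangle by Sperner's lemma and recurses.

Morin [6] obtained width $8$ in time $O(n\log n)$. He searches for the triangle from three directions at once and looks up colours in a nearest-marked-ancestor data structure. Ueckerdt, Wood and Yi [9] lowered the width to $6$ by refining the Sperner colouring.

Bose, Morin and Odak [2] obtained time $O(n)$, also for width $6$; see also the expanded version with Gouin [1]. They locate the Sperner triangle with a constant-time lowest-common-ancestor data structure. Width $6$ and linear time are the best known bounds.

### What is new

Theorem 1 implies the main theorem of [6] and matches the bounds of [1, 2, 9]. The contribution is a simpler algorithm and proof.

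1. **The subproblems are convex polygons with at most five special sides.** A majority argument in a tree selects the splitting triangle, and the induction is the count $2+2+1=5$. This replaces the colouring, Sperner's lemma, and the case distinction on the number of boundary paths.
2. **No ancestor data structure is needed.** The search for the triangle is steered by comparing the numbers of polygon corners.
3. **A plain simultaneous search takes linear time in total.** A telescoping sum bounds all the searches together by $2n$ rounds.

We prove both existence and the running time from scratch. The only outside algorithm we use is linear-time planar embedding [3, 5], which the earlier algorithms also need. We do not treat the simple-treewidth refinement of [9], or the variants with an additional clique factor.

Several ideas are borrowed. Growing three tree paths from a triangle comes from [4, 7]. The use of five boundary paths, and the saving from width $7$ to $6$, go back to [9]. Portals and simultaneous search come from [6]. The observation that the right triangle is a branching node of the dual subtree joining the portals comes from [2]. Cutting along a spanning tree, finding a centroid by orienting edges, and vertex elimination [8] are classical.

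### Reduction to vertical paths

In a rooted tree, each vertex counts as its own ancestor and descendant. A *vertical path* is a path from a vertex to one of its ancestors. The *quotient* of $G$ by a partition of $V(G)$ has the parts as vertices. Two parts are adjacent if an edge of $G$ joins them.

**Theorem 2.** *Given a connected $n$-vertex plane graph $G$ and a rooted spanning tree $T$, one can compute in $O(n)$ time a partition of $V(G)$ into vertical paths of $T$, its quotient $H$, and a tree decomposition of $H$ of width at most $6$.*

*Proof of Theorem 1 from Theorem 2, as in [4].* Suppose first that $G$ is connected. Embed $G$ and apply Theorem 2 to a breadth-first search tree. Let $P$ be the path $0,1,\dots,n-1$, and put
$$\varphi(v)=(\text{the part containing }v,\ \text{the depth of }v).$$
A vertical path has at most one vertex of each depth, so $\varphi$ is injective. The ends of an edge lie in equal or adjacent parts, and their depths differ by at most one. So $\varphi$ maps edges to edges.

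If $G$ is disconnected, treat each component in this way with the same $P$. Take the disjoint union of the quotients and join their decomposition trees into one tree. ∎

The rest of the paper proves Theorem 2. Let $r$ be the root of $T$. The case $n=1$ is trivial, so assume $n\ge2$.

## 2. Cutting the graph open

Walk once around $T$ in the plane, starting and ending at $r$. Let $v_0,\dots,v_m$ be the vertices visited, where $m=2n-2$.

Let $\Pi$ be a convex polygon with corners $0,\dots,m$ in this order. Corner $x$ is a *copy* of $v_x$. The sides $\{x,x+1\}$ with $0\le x<m$ are the *tree sides*. Each is a copy of an edge of $T$.

The walk traverses each edge of $T$ once downwards and once upwards, which gives the first of two facts.

> **(F1)** For $z\ne r$, the copies of the descendants of $z$ form an interval $[p,q]\subseteq[1,m-1]$. The edge from $z$ to its parent has exactly two copies, $\{p-1,p\}$ and $\{q,q+1\}$.
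>
> **(F2)** $\Pi$ has a triangulation $\Delta$ by diagonals such that, for every edge $uw$ of $G$, some edge of $\Delta$ joins a copy of $u$ to a copy of $w$.

To see (F2), remove a thin open neighbourhood of $T$ from the sphere. What remains is a disc whose boundary follows the walk, and the non-tree edges are disjoint curves in this disc. Each end of a curve is passed during one particular visit to a vertex, so each curve determines a diagonal of $\Pi$. These diagonals do not cross, because the curves are disjoint. Draw them, and triangulate each resulting face by a fan. Given the embedding of $G$, this takes $O(n)$ time.

The triangulation $\Delta$ has $m-1$ triangles. They form the *dual tree*, in which two triangles are adjacent if they share an edge. Every edge of $\Delta$ that is not a tree side is called a *chord*. In particular, the side $\{m,0\}$ of $\Pi$ is a chord.

A *region* is a convex polygon that is a union of triangles of $\Delta$. Its triangles form a subtree of the dual tree. At least one of its sides is a chord, since the tree sides contain no cycle.

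Let $abc$ be a triangle of a region $Q$. Its corners divide the boundary of $Q$ into three *arcs*, $ab$, $bc$ and $ca$. Deleting the triangle leaves three *pieces*, one for each arc. A piece is empty if its arc is a single side. Otherwise it is the region bounded by the arc and one edge of the triangle.

## 3. The algorithm

We create the parts one at a time, beginning with $\{r\}$. Once a vertex belongs to a part, it and all its copies are *marked*. All further parts are created by the following operation on a corner $x$.

> **Grow$(x)$.** If $v_x$ is unmarked, make the set of its unmarked ancestors a new part.

The marked vertices always form a subtree of $T$ containing $r$. Hence every part is a vertical path, and all descendants of an unmarked vertex are unmarked.

The following terms refer to the current state.

* An edge of $T$ is *cut* if its ends are marked and lie in different parts.
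* A side of a region is a *portal* if it is a chord or a copy of a cut edge.
* A side is *anchored* if at least one of its ends is marked.
* A region is *sealed* if both ends of each of its chord sides are marked.

We keep a list of *pending* regions with disjoint interiors, subject to one invariant:

> **(I)** Every pending region is sealed and has at most five portals.

Initially the list contains only $\Pi$. Its only portal is $\{m,0\}$, which joins two copies of $r$, so (I) holds. While there is a pending region $Q$, process it as follows.

> 1. Put five tokens on anchored sides of $Q$, with at least one on each portal and at most two on any side.
> 2. Find a triangle $abc$ of $Q$ whose arcs $ab$, $bc$, $ca$ carry $2$, $2$, $1$ tokens, respectively.
> 3. Call Grow$(a)$, Grow$(b)$, Grow$(c)$, in this order.
> 4. Replace $Q$ by the nonempty pieces left by deleting $abc$.

**Step 1 is possible.** By (I), there are at most five portals and they are all anchored. Put one token on each. A chord side of $Q$ and its two neighbouring sides are three distinct anchored sides, with room for six tokens in all. Put the remaining tokens there.

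**Step 2 is possible.** An edge shared by two triangles of $Q$ divides the sides of $Q$ into two groups. Exactly one group carries at least three tokens. Direct the corresponding edge of the dual tree towards that group.

An arc with at least three tokens is never a single side. So a triangle has one outgoing edge for each of its arcs with at least three tokens, and hence has at most one outgoing edge. A tree has one more node than it has edges. Therefore exactly one triangle of $Q$ is a sink, and following the directed edges from any triangle leads to it. The arcs of the sink carry at most two tokens each, so they carry $2,2,1$ in some order.

To find the sink, start one walker for each token, at the triangle of $Q$ containing the token's side. In each *round*, move every walker along one directed edge. Stop as soon as some walker is at the sink.

## 4. The invariant is preserved

**Lemma 3.** *Let $x$ be an unmarked corner of a sealed region $R$. Let $z$ be the highest unmarked ancestor of $v_x$, and let $[p,q]$ be its interval from (F1). Then:*

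*(a) the path $p-1,p,\dots,q,q+1$ lies on the boundary of $R$;*

*(b) every neighbour of $v_x$ in $G$ has a copy among the corners of $R$.*

*Proof.* An unmarked corner $y$ of $R$ lies on no chord side of $R$. So the two sides of $R$ at $y$ are $\{y-1,y\}$ and $\{y,y+1\}$. All corners in $[p,q]$ are unmarked, so (a) follows by moving from $x$ in both directions.

Every copy $y$ of $v_x$ lies in $[p,q]$. Thus $R$ has the same two sides at $y$ as $\Pi$ does, and so it contains every triangle of $\Delta$ at $y$. Now (F2) gives (b). ∎

**Lemma 4.** *In Step 3, the call Grow$(x)$ creates at most one portal on each of the two arcs ending at $x$. It creates none on the third arc, and none in any other pending region.*

*Proof.* We may assume that $x$ is unmarked just before the call. At that moment, take $z,p,q$ as in Lemma 3, with $R=Q$. The only edge that becomes cut is the edge from $z$ to its parent. Its copies are the first and last sides of the boundary path $p-1,\dots,q+1$, which passes through $x$.

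Each of the two arcs ending at $x$ carries a token, and hence contains a marked corner. But $p,\dots,q$ are unmarked. So one of these arcs contains $\{p-1,p\}$ and the other contains $\{q,q+1\}$. Finally, a tree side lies on only one triangle of $\Delta$, so these two sides belong to no other pending region. ∎

After Step 3 the corners $a,b,c$ are marked, so every nonempty piece is sealed. Its portals are:

* at most two old portals on its arc, since each old portal carries a token;
* at most two new portals on its arc, by Lemma 4;
* the edge it shares with the triangle $abc$.

This makes at most $2+2+1=5$. The other pending regions gain no portals, so (I) is preserved.

Each iteration removes one triangle, so there are exactly $m-1$ iterations. Every corner belongs to some triangle and is therefore eventually marked. Thus the algorithm partitions $V(G)$ into vertical paths.

## 5. The quotient has treewidth at most six

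Let $X_0=\{r\},X_1,\dots,X_\ell$ be the parts in order of creation. Let $C_i$ be the component of $G-(X_0\cup\dots\cup X_{i-1})$ that contains $X_i$.

**Lemma 5.** *For $i\ge1$, at most six of $X_0,\dots,X_{i-1}$ contain a neighbour of $C_i$.*

*Proof.* Say that a region *meets* a part if one of its corners is a copy of a vertex of that part.

At any time, a region with $k$ portals meets at most $k$ of the existing parts. Indeed, $k\ge1$, and deleting the portals splits the boundary into $k$ paths. Each of these is a copy of a walk in $T$ with no cut edge. The path in $T$ between two marked vertices of such a walk is entirely marked and has no cut edge. So the two vertices lie in the same part.

Now consider the moment just before a call Grow$(x)$ creates $X_i$, during the processing of $Q$. Let $R$ be any sealed region with $x$ as a corner. Applying Lemma 3(b) along paths in $C_i$ shows that every vertex of $C_i$, and every neighbour of $C_i$, has a copy among the corners of $R$. It therefore suffices to find such an $R$ that meets at most six existing parts.

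If $x\in\{a,b\}$, take $R=Q$. It met at most five parts when the iteration began, and at most one part has been created since.

If $x=c$, let $R$ be the region bounded by the arcs $bc$ and $ca$ and the edge $ab$. It is sealed, because $a$ and $b$ are now marked. Its two arcs carry three tokens, so they contain at most three old portals. By Lemma 4, Grow$(a)$ and Grow$(b)$ have each added at most one portal to the union of these arcs. Counting the edge $ab$, the region $R$ has at most $3+2+1=6$ portals. ∎

Standard vertex elimination now gives the tree decomposition. Scan the edges of $G$ to compute the sets
$$N_i=\{j<i: X_jX_i\in E(H)\},$$
and record $H$. For $i\ge1$ the set $N_i$ is nonempty, because the parent of the highest vertex of $X_i$ lies in an earlier part. Then, for $i=\ell,\dots,1$:

> Let $j=\max N_i$. Make $j$ the parent of node $i$, and add $N_i\setminus\{j\}$ to $N_j$.

Throughout, every element of $N_i$ is smaller than $i$ and is the index of a part containing a neighbour of $C_i$. An update preserves this: since $X_j$ contains a neighbour of $C_i$, we have $C_i\subseteq C_j$. So $|N_i|\le6$ at all times by Lemma 5. As $G$ has $O(n)$ edges, the whole computation takes $O(n)$ time.

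Using the final sets, give node $i$ the bag $B_i=\{X_i\}\cup\{X_j:j\in N_i\}$. Each edge of $H$ lies in the bag of its later end. If $X_j\in B_i$ and $j\ne i$, then $X_j$ also lies in the bag of the parent of $i$. So the nodes whose bags contain $X_j$ form a subtree rooted at $j$. This is a tree decomposition of $H$ of width at most $6$.

## 6. The algorithm takes linear time

Store the incidences between the edges and triangles of $\Delta$, and the two copies of each edge of $T$. Represent a pending region by its list of at most five portals, each directed according to the cyclic order of $\Pi$. The side of the region leaving a corner $y$ is then the portal starting at $y$, if there is one, and $\{y,y+1\}$ otherwise. The side entering $y$ is found in the same way.

Comparing corner numbers tells us which triangle at a given side lies in the region. It also tells us which arc of a given triangle contains a given side. So Step 1, Step 4, and each round of Step 2 take $O(1)$ time. A call to Grow follows parent pointers and records at most two new portals. It takes constant time plus time proportional to the size of the new part.

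The total time is therefore $O(n+\sum_Q d(Q))$, where $d(Q)$ is the number of rounds used in processing $Q$.

**Lemma 6.** $\sum_Q d(Q)\le m-1<2n$.

*Proof.* Any two distinct sides of a region are joined by a unique path of its triangles in the dual tree. For a processed region $Q$, let $h(Q)$ be the largest number of triangles on such a path between two sides that are anchored when the processing of $Q$ begins. Put $h(\emptyset)=0$.

Fix $Q$, and let $t$ be the triangle chosen in Step 2. Let $A_1,A_2,A_3$ be its arcs and $Q_1,Q_2,Q_3$ the corresponding pieces. For every anchored side $s$ on $A_i$,
$$\text{the dual path from $s$ to $t$ has at most $h(Q_i)$ triangles other than $t$.}\tag{1}$$
Indeed, these triangles, if there are any, join $s$ to the side that $Q_i$ shares with $t$. Both sides are anchored when $Q_i$ is processed.

Take two sides attaining $h(Q)$, and number the arcs so that neither side lies on $A_3$. If both lie on the same arc $A_i$, their path lies in $Q_i$, so $h(Q)\le h(Q_i)$. Otherwise their path passes through $t$, and (1) applies to both halves. In either case,
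$$h(Q)\le 1+h(Q_1)+h(Q_2).$$

The arc $A_3$ carries a token. By (1), its walker needs at most $h(Q_3)$ rounds to reach $t$. Hence
$$d(Q)\ \le\ h(Q_3)\ \le\ 1+h(Q_1)+h(Q_2)+h(Q_3)-h(Q).$$

Sum this over all $m-1$ processed regions. Every one of them except $\Pi$ occurs exactly once as a piece, and every nonempty piece is processed. So the sum telescopes to $\sum_Q d(Q)\le m-1-h(\Pi)$. ∎

The algorithm therefore runs in $O(n)$ time. Together with Sections 4 and 5, this proves Theorem 2, and hence Theorem 1.
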